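\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Df}{\Delta_{\mathrm{f}}}
\newcommand{\Coag}{\mathrm{Coag}}
\newcommand{\restr}[1]{_{|[#1]}}
\renewcommand{\phi}{\varphi}

\title{Coming down from infinity with simultaneous mergers:\\ a capacity criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
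\maketitle

\begin{abstract}
Schweinsberg determined in 2000 which $\Lambda$-coalescents come down from
infinity, and obtained partial results for coalescents with simultaneous
mergers, or $\Xi$-coalescents. We give a necessary and sufficient condition
for all of them. It is the finiteness of a capacity, whose kernel depends on
each paintbox only through the mean number of blocks in a sample. We also
prove that no test of the classical form, a sum or integral of reciprocals of
rates linear in $\Xi$, is valid for all $\Xi$. As applications, we find an
exact test for geometric paintboxes, which involves a tower of exponentials,
and we treat nested coalescents with no restriction on their mergers.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The genes of a sample of individuals descend from fewer and fewer ancestors as
one goes back in time. Population genetics records this history in a
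coalescent, a partition-valued process whose blocks merge when they find a
common ancestor. A basic question about such a model is whether an infinite
sample has only finitely many ancestors at every positive time. If so, the
coalescent is said to \emph{come down from infinity}.

Kingman's coalescent~\cite{Kin}, in which lineages merge two at a time, has
this property. In the $\Lambda$-coalescents of Pitman~\cite{Pit} and
Sagitov~\cite{Sag}, many lineages may merge into one.
Schweinsberg~\cite{SchL} proved that, when $\Lambda(\{1\})=0$, they come down
from infinity if and only if
\begin{equation}\label{eq:classical}
\sum_{n\geq2}\frac1{\gamma_n}<\infty,
\end{equation}
where $\gamma_n$ is the mean rate at which the number of blocks decreases when
it equals $n$. Bertoin and Le~Gall~\cite{BLG} turned this into an integral
test.

General exchangeable coalescents~\cite{MS,SchX}, or $\Xi$-coalescents, allow
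several mergers at once, as happens in a population bottleneck. For these,
Schweinsberg~\cite[Section~5.5]{SchX} showed that \eqref{eq:classical} is
still sufficient once a degenerate kind of event is removed. He showed that it
is necessary when events involving almost all lineages have finite rate, and
that it is not necessary in general. This left the problem of finding a
necessary and sufficient condition. Limic~\cite{Lim} obtained the speed of
coming down under a regularity assumption. Herriger and M\"ohle~\cite{HM}
found a weaker sufficient condition, in which the decrease is measured on a
logarithmic scale, and proved its necessity under a regularity assumption. To
our knowledge the general problem has remained open. Our goal is to solve it.
None of the partial results just quoted is used in the proofs.

Our formalism follows Duchamps's study of nested fragmentations~\cite{Duc}.
There, sampling consistency is recast as \emph{strong exchangeability}, that
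is, invariance under all injections. The dynamics is then read from a single
measure attached to a universal state, and this measure is split into
paintboxes. Unwanted terms are eliminated on the ground that many disjoint
contributions, one for each inner block, have to share a finite total. We use
strong exchangeability to show that the mean absorption time is concave in the
sample size. This allows us to replace each paintbox by its mean. We use a similar
finiteness argument on a nested partition whose elements are \emph{scales} of
block numbers, in order to rule out classical tests. The link between the two
is a maximum principle from potential theory.

The main results are Theorems~\ref{thm:main} and~\ref{thm:noseries}, stated in
Sections~\ref{sec:main} and~\ref{sec:series}. They concern an explicit kernel
$R(n,k)$, $2\leq k\leq n$, defined in~\eqref{eq:R}, whose row sums are the
rates $\gamma_n$. Leaving aside the degenerate events, which are handled in
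Remark~\ref{rk:finite}, they say the following.
\begin{itemize}
\item A $\Xi$-coalescent comes down from infinity if and only if the
\emph{energy} $\sum_{k\leq n}R(n,k)m_km_n$ is bounded away from zero over
probability vectors $m$. Equivalently, the solution of the triangular system
$\sum_{k\leq n}R(n,k)u_k=1$ is summable.
\item No criterion of the form~\eqref{eq:classical} holds for all
$\Xi$-coalescents, whatever nonnegative linear functionals of $\Xi$, given by
finite integrals, are put in place of the $\gamma_n$. The same is true of
integral tests.
\end{itemize}

We fix notation in Section~\ref{sec:defs}. Section~\ref{sec:exch} draws the
consequences of strong exchangeability, and Section~\ref{sec:energy} contains
the potential theory. Section~\ref{sec:main} begins with examples and then
proves the criterion. Section~\ref{sec:series} examines what series tests can
and cannot do. Section~\ref{sec:appl} applies the criterion to geometric
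paintboxes and to nested coalescents.

\section{Definitions and notation}\label{sec:defs}

Let $\N=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. We write $\mathcal P_\infty$
for the space of partitions of $\N$. A partition $\pi$ has $\#\pi$ blocks,
numbered in the order of their least elements, and its restriction to $[n]$ is
$\pi\restr n$. We write $\pi\preceq\pi'$ when $\pi$ is finer than $\pi'$. The
finest and coarsest partitions are $\mathbf 0$ and $\mathbf 1$. The partition
$\Coag(\pi,\pi')$ is obtained by merging the blocks of $\pi$ whose numbers lie
in a common block of $\pi'$.

For an injection $\sigma:\N\to\N$, let $\pi^\sigma$ be the partition in which
$i$ and $j$ share a block when $\sigma(i)$ and $\sigma(j)$ share a block of
$\pi$. Injections act coordinatewise on \textbf{nested partitions}, which are
the pairs $(\zeta,\xi)$ with $\zeta\preceq\xi$. Markov processes are
time-homogeneous with c\`adl\`ag paths, and $\P_\pi$ is the law started from
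$\pi$. A Markov process $\Pi$ on either space is \textbf{strongly
exchangeable} if, for all $\pi$ and $\sigma$, the law of $\Pi^\sigma$ under
$\P_\pi$ is $\P_{\pi^\sigma}$. In that case each $\Pi\restr n$ is a Markov
chain whose law depends only on $\Pi(0)\restr n$
\cite[Proposition~4]{Duc}.

A \textbf{coalescent} is a strongly exchangeable Markov process on
$\mathcal P_\infty$ with nondecreasing paths. It starts from $\mathbf 0$
unless stated otherwise. It \textbf{comes down from infinity} if
$\#\Pi(t)<\infty$ a.s.\ for all $t>0$, and it \textbf{stays infinite} if
$\#\Pi(t)=\infty$ a.s.\ for all $t>0$.

A \textbf{level} is an integer $k\geq2$. For a nonnegative sequence $w$
indexed by levels, let $|w|=\sum_kw_k$ and
\[
F_w(x)=\sum_{k\geq2}w_k\min\{1,(x-k+1)^+\},\qquad x\geq1.
\]
Thus $F_w(1)=0$, and $F_w$ has slope $w_k$ on $[k-1,k]$.

\section{Strong exchangeability and absorption times}\label{sec:exch}

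\subsection{Coalescents, mass partitions}

\begin{lemma}\label{lem:coag}
A coalescent started from $\pi$ has the law of $(\Coag(\pi,\Pi(t)),t\geq0)$
under $\P_{\mathbf 0}$.
\end{lemma}

\begin{proof}
Choose an injection $\sigma$ that sends each $i\leq\#\pi$ to the least element
of the $i$-th block of $\pi$. On these indices $\Pi^\sigma$ starts from
singletons, so it evolves as under $\P_{\mathbf 0}$. It determines $\Pi$,
because blocks never split.
\end{proof}

Our coalescents are therefore exchangeable coalescents in the usual sense. The
converse also holds, since $\Coag(\pi,\pi')^\sigma=\Coag(\pi^\sigma,(\pi')^\tau)$
for an injection $\tau$ that depends only on $\pi$ and $\sigma$. We now recall
their classification.

Let $\Delta$ be the set of nonzero sequences $\s=(s_1\geq s_2\geq\cdots\geq0)$
with sum at most $1$, and put
\[
s_0=1-\sum_{i\geq1}s_i,\qquad q(\s)=\sum_{i\geq1}s_i^2 .
\]
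Place disjoint intervals, called boxes, of lengths $s_1,s_2,\ldots$ in
$[0,1]$, and draw independent uniform points $U_1,U_2,\ldots$ The
\textbf{paintbox} $\rho_\s$ is the law of the partition in which $i\neq j$
share a block when $U_i$ and $U_j$ fall in the same box. The number $s_0$ is
the mass of \textbf{dust}. A measure $\nu$ on $\Delta$ is \textbf{admissible}
if $\int q\,\dd\nu<\infty$.

By \cite{SchX} (see also \cite[Section~4.2]{Ber}), coalescents correspond
bijectively to pairs $(a,\nu)$ with $a\geq0$ and $\nu$ admissible. The process
is driven by a Poisson point process. Each pair of blocks merges at rate $a$,
and at rate $\nu(\dd\s)\rho_\s(\dd\pi')$ the current state $\pi$ is replaced
by $\Coag(\pi,\pi')$. The traditional parameter is $\Xi=a\delta_0+q\nu$. We
exclude the trivial case $\Xi=0$, which stays infinite.

Let $K_n$ be the number of blocks of the paintbox restricted to $[n]$. Its
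mean is
\[
\phi_\s(n)=\E_\s K_n=ns_0+\sum_{i\geq1}\big(1-(1-s_i)^n\big).
\]
The difference $n-K_n$ is at most the number of pairs in $[n]$ that share a
block. Hence
\begin{equation}\label{eq:pairs}
\rho_\s(K_n<n)\leq n-\phi_\s(n)\leq\binom n2q(\s).
\end{equation}
Let $B_n$ be the size of the block of $1$ in $[n]$. By exchangeability
$\phi_\s(n)/n=\E_\s[1/B_n]$. This ratio is therefore nonincreasing in $n$, and
Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\frac n{\phi_\s(n)}\leq1+(n-1)q(\s).
\end{equation}
Finally, let $\Df$ be the set of $\s\in\Delta$ with finitely many boxes and no
dust. For $\s\notin\Df$ we have $K_n\uparrow\infty$ a.s., and so
$\phi_\s(n)\uparrow\infty$.

\subsection{Mean absorption time}

The number of blocks of a finite restriction of $\Pi$ is a Markov chain. For
$2\leq k\leq n$, it jumps from $n$ to a value less than $k$ at rate
\[
Q(n,k)=a\binom n2\mathbf 1_{\{k=n\}}+\int\rho_\s(K_n<k)\,\nu(\dd\s).
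\]
Its generator $\mathcal L$ thus satisfies
\begin{equation}\label{eq:gen}
-\mathcal LF_w(n)=\sum_{k=2}^nQ(n,k)w_k
=a\binom n2w_n+\int\big(F_w(n)-\E_\s F_w(K_n)\big)\,\nu(\dd\s).
\end{equation}

Let $T(n)$ be the mean time until $\Pi\restr n$ has one block. It is finite
because $\Xi\neq0$. Put $d_n=T(n)-T(n-1)$, and extend $T$ to $[1,\infty)$ by
linear interpolation. Conditioning on the first jump gives
\begin{equation}\label{eq:poisson}
-\mathcal LT(n)=1,\qquad n\geq2.
\end{equation}

\begin{lemma}\label{lem:concave}
The function $T=F_d$ is nondecreasing and concave.
\end{lemma}

\begin{proof}
We have
\[
d_n=\int_0^\infty\P\big(\Pi(t)\restr n=\{[n-1],\{n\}\}\big)\,\dd t\geq0.
\]
Let $\sigma(i)=i+1$. If $\Pi(t)\restr{n+1}=\{[n],\{n+1\}\}$, then
$(\Pi(t)^\sigma)\restr n=\{[n-1],\{n\}\}$. Since $\mathbf 0^\sigma=\mathbf 0$,
strong exchangeability gives $d_{n+1}\leq d_n$.
\end{proof}

The next dichotomy is due to Schweinsberg~\cite{SchX}. We include a short
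proof.

\begin{prop}\label{prop:dich}
If $T(\infty)=\infty$, the coalescent stays infinite. If $T(\infty)<\infty$
and $\nu(\Df)=0$, it comes down from infinity.
\end{prop}

\begin{proof}
Suppose it does not stay infinite. Finitely many blocks eventually merge into
one, so $p=\P(\#\Pi(t)=1)>0$ for some $t$. From any finite number of blocks,
absorption then occurs within time $t$ with probability at least $p$. Hence
$T(n)\leq t/p$ for all $n$.

Now suppose that $|d|=T(\infty)<\infty$ and $\nu(\Df)=0$. For fixed $k$, the
probability $\rho_\s(K_n<k)$ is at most $\binom k2q(\s)$, and it tends to $0$
as $n\to\infty$ when $\s\notin\Df$. So $Q(n,k)\to0$. Fix $N$ and let
$w_k=d_k\mathbf 1_{\{k>N\}}$. By \eqref{eq:gen} and \eqref{eq:poisson}, there
is $N'$ such that $-\mathcal LF_w(n)\geq1/2$ for $n\geq N'$. By Dynkin's
formula, the mean time until $\Pi\restr n$ has fewer than $N'$ blocks is at
most $2|w|$. These times increase with $n$, and therefore
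\[
\E\big[\inf\{t:\#\Pi(t)<\infty\}\big]\leq2\sum_{k>N}d_k .
\]
The right-hand side tends to $0$ as $N\to\infty$.
\end{proof}

\section{Energy of monotone kernels}\label{sec:energy}

\begin{definition}
A \textbf{monotone kernel} is a family of numbers $H(n,k)\in[0,\infty)$,
$2\leq k\leq n$, that is nondecreasing in $k$. The \textbf{potential} and the
\textbf{energy} of a nonnegative sequence $w$ are
\[
Hw(n)=\sum_{k=2}^nH(n,k)w_k,\qquad \En_H(w)=\sum_nw_n\,Hw(n).
\]
For a nonempty set $A$ of levels, $e_H(A)$ is the infimum of $\En_H(m)$ over
finitely supported probability vectors $m$ on $A$. Its inverse is the
\textbf{capacity} of $A$.
\end{definition}

\begin{lemma}\label{lem:energy}
Let $H$ be a monotone kernel and $w$ a nonnegative sequence.
\begin{enumerate}[(a)]
\item If $Hw\leq1$ on $A$, then $e_H(A)\leq1/\sum_{k\in A}w_k$.
\item If $Hw\geq1$ on $A$, then $e_H(A)\geq1/(4|w|)$.
\end{enumerate}
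\end{lemma}

\begin{remark}
The proof of (b) combines truncation with a maximum principle, as in classical
potential theory~\cite{Lan}. Probabilistic estimates by capacities, up to a
constant factor, appear in the work of Lyons~\cite{Lyo} and of Benjamini,
Pemantle and Peres~\cite{BPP}.
\end{remark}

\begin{proof}
(a) Restrict $w$ to a finite set $A'\subset A$ on which it is not zero, and
normalize. The resulting probability vector has energy at most
$1/\sum_{k\in A'}w_k$. Let $A'$ increase to $A$.

(b) We may assume $|w|<\infty$. Let $m$ be a finitely supported probability
vector on $A$, with energy $\En$. Write $H^*m(k)=\sum_{n\geq k}H(n,k)m_n$, so
that $\sum_km_kH^*m(k)=\En$. Let $m'$ be the restriction of $m$ to
$\{H^*m\leq2\En\}$. Markov's inequality gives $|m'|\geq1/2$.

We claim that $H^*m'(k)\leq2\En$ at every level $k$. If $m'$ has no mass on
$[k,\infty)$, the left-hand side is zero. Otherwise, let $k'$ be the first
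point of its support in $[k,\infty)$. By monotonicity,
\[
H^*m'(k)=\sum_{n\geq k'}H(n,k)m'_n\leq H^*m(k')\leq2\En .
\]
It follows that
\[
\frac12\leq\sum_nm'_n\,Hw(n)=\sum_kw_k\,H^*m'(k)\leq2\En\,|w|.\qedhere
\]
\end{proof}

The kernel $Q$ is monotone. The lemma therefore determines every mean passage
time of every coalescent within a factor $4$.

\begin{prop}
For $2\leq N\leq n$, let $T_N(n)$ be the mean time until $\Pi\restr n$ has
fewer than $N$ blocks. Then
\[
\frac14\leq T_N(n)\;e_Q(\{N,\ldots,n\})\leq1 .
\]
\end{prop}

\begin{proof}
Set $T_N(k)=0$ for $k<N$. Let $w_k=T_N(k)-T_N(k-1)$ for $k\leq n$, and $w_k=0$
for $k>n$. These numbers are nonnegative, since restriction cannot increase
the number of blocks. They sum to $T_N(n)$, and $Qw=1$ on $\{N,\ldots,n\}$ by
conditioning on the first jump. Apply Lemma~\ref{lem:energy}.
\end{proof}

Computing $Q$ requires the whole law of $K_n$ under each paintbox. We show
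next that the mean is enough to decide whether the coalescent comes down from
infinity.

\section{Capacity, coming down from infinity}\label{sec:main}

For $2\leq k\leq n$, define $r_\s(n,k)=\min\{1,(k-\phi_\s(n))^+\}$. This is
the length of the part of $[k-1,k]$ that is crossed by a jump from $n$ to
$\phi_\s(n)$. The \textbf{mean kernel} of the coalescent is
\begin{equation}\label{eq:R}
R(n,k)=a\binom n2\mathbf 1_{\{k=n\}}
+\int\min\big\{1,(k-\phi_\s(n))^+\big\}\,\nu(\dd\s).
\end{equation}
Its potentials are
\begin{equation}\label{eq:Rw}
Rw(n)=a\binom n2w_n+\int\big(F_w(n)-F_w(\phi_\s(n))\big)\,\nu(\dd\s).
\end{equation}
The kernel $R$ is nondecreasing in $k$, nonincreasing in $n$, and positive on
the diagonal. It is finite, because \eqref{eq:pairs} gives
\begin{equation}\label{eq:dom}
r_\s(n,k)\leq r_\s(k,k)\leq\binom k2q(\s).
\end{equation}
We abbreviate $e_N=e_R(\{N,N+1,\ldots\})$.

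\subsection{Some examples}

\paragraph{Binary mergers}
If $\nu=0$, then $R$ is diagonal with entries $\gamma_n=a\binom n2$. The
Cauchy--Schwarz inequality gives $1/e_2=\sum_n1/\gamma_n$. For a general
coalescent,
\[
\gamma_n=a\binom n2+\int(n-\phi_\s(n))\,\nu(\dd\s)=\sum_{k=2}^nR(n,k).
\]
So the series \eqref{eq:classical} is the capacity obtained by moving each row
of $R$ onto the diagonal.

\paragraph{One multiple merger}
If $\s=(x,0,\ldots)$, then $r_\s(n,k)=0$ for $k\leq(1-x)n$. Apart from events
of finite total rate, the kernel of a $\Lambda$-coalescent therefore only
links levels whose ratio is less than $2$.

\paragraph{A bottleneck with dust}
Suppose that $\s$ has $b$ boxes and dust $b/n'$, with $n'$ much larger than
$b$. Then $\phi_\s(n)\leq2b$ for $n\leq n'$, so $r_\s(n,k)=1$ whenever
$2b<k\leq n\leq n'$. Such a paintbox links arbitrarily distant levels. It will
be the building block of Section~\ref{sec:scales}.

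\subsection{Characterization of coming down from infinity}

\begin{theorem}\label{thm:main}
Consider a coalescent with parameters $(a,\nu)$, where $\nu(\Df)=0$. Define
$u_2,u_3,\ldots$ recursively by $\sum_{k=2}^nR(n,k)u_k=1$. These numbers are
nonnegative, and the following are equivalent.
\begin{enumerate}[(i)]
\item The coalescent comes down from infinity.
\item $e_2>0$. That is, there is $c>0$ such that every finitely supported
probability vector $m$ satisfies
\[
\sum_{2\leq k\leq n}R(n,k)\,m_km_n\geq c .
\]
\item $e_N\to\infty$ as $N\to\infty$.
\item $\sum_nu_n<\infty$.
\end{enumerate}
If they fail, then the coalescent stays infinite and $e_N=0$ for all $N$.
\end{theorem}

\begin{remark}\label{rk:finite}
As noted in \cite{SchX}, the general case reduces to $\nu(\Df)=0$. Indeed, in
the Poissonian construction, an event with $\s\in\Df$ leaves finitely many
blocks. If $\nu(\Df)=\infty$, such events occur at arbitrarily small times,
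and the coalescent comes down from infinity. If $0<\nu(\Df)<\infty$, the first
one occurs at an independent exponential time. Until then the process is the
coalescent with parameters $(a,\nu_{|\Delta\setminus\Df})$. So it comes down
from infinity if and only if the latter does.
\end{remark}

The proof occupies the next two subsections. Jensen's inequality will give one
direction. For the other, we must show that $K_n$ rarely falls far below its
mean.

\subsection{Fluctuations of a paintbox}

\begin{lemma}\label{lem:fluct}
For $n\geq4$ and $\s\in\Delta$, writing $\phi=\phi_\s(n)$, we have
\[
\rho_\s\Big(K_n<\frac{1+\phi}2\Big)\leq\min\Big\{\frac{16}\phi,\;64\,q(\s)\Big\}.
\]
\end{lemma}

\begin{proof}
We use the Efron--Stein inequality \cite[Theorem~3.1]{BLM}. It says that a
bounded function $Z$ of independent variables $U_1,\ldots,U_n$ satisfies
$\operatorname{Var}Z\leq\sum_i\E(Z-Z_i)^2$, whenever each $Z_i$ is a bounded
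function of the variables other than $U_i$.

Let $K^{(i)}$ be the number of blocks in $[n]\setminus\{i\}$. With $Z=K_n$ and
$Z_i=K^{(i)}$, the sum of squares is the number of singletons, which is at
most $K_n$. With $Z_i=K^{(i)}+1$, it is the number of elements that are not
singletons, which is at most $2(n-K_n)$. By \eqref{eq:pairs},
\[
\operatorname{Var}K_n\leq\min\{\phi,\;n^2q(\s)\}.
\]

If $\phi\geq2$, the event in the statement is a deviation of at least
$\phi/4$. Its probability is then at most
$16\operatorname{Var}K_n/\phi^2\leq16/\phi$. If $\phi<2$, the bound $16/\phi$
is trivial.

If $\phi\geq n/2$, then $\phi\geq2$ and
$16\operatorname{Var}K_n/\phi^2\leq64q(\s)$. If $\phi<n/2$, then
\eqref{eq:jensen} gives $1/\phi\leq1/n+q(\s)\leq1/(2\phi)+q(\s)$. Hence
$16/\phi\leq32q(\s)$.
\end{proof}

\subsection{From random jumps to mean jumps}

\begin{prop}\label{prop:transfer}
We always have $Rd\leq1$. If $\nu(\Df)=0$ and $T(\infty)<\infty$, there is a
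summable nonnegative sequence $w$ with $Rw\geq1$ at every level.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:concave}, $\E_\s T(K_n)\leq T(\phi_\s(n))$. Comparing
\eqref{eq:gen} with \eqref{eq:Rw} gives $Rd\leq-\mathcal LT=1$.

For the second claim, let $V(x)=T((x+1)/2)$. This function is linear between
consecutive integers, so $V=F_v$ for a nonnegative sequence $v$ with
$|v|=T(\infty)$. Concavity gives $d_n\leq2v_n$.

Fix $n\geq4$ and $\s$. Put $\phi=\phi_\s(n)<n$ and $y=(1+\phi)/2$. Let
$\kappa$ be the slope of the chord of $T$ over $[y,n]$. By concavity,
$T(n)-T(x)\leq\kappa(n-x)$ for $y\leq x\leq n$. Hence
\[
T(n)-\E_\s T(K_n)\leq\kappa\,(n-\phi)+T(\infty)\,\rho_\s(K_n<y).
\]
Again by concavity, $\kappa$ is at most the slope of the chord over
$[y,(n+1)/2]$. This interval has length $(n-\phi)/2$, so
\[
\kappa\,(n-\phi)\leq2\big(V(n)-V(\phi)\big).
\]
Integrate against $\nu$ and add the term for binary mergers. By
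\eqref{eq:poisson} we obtain
\[
1\leq2Rv(n)+T(\infty)\int\rho_\s\Big(K_n<\frac{1+\phi_\s(n)}2\Big)\,\nu(\dd\s).
\]
The integral tends to $0$, by Lemma~\ref{lem:fluct} and dominated convergence.
So $4v$ has potential at least $1$ at all large levels. Since $R$ is positive
on the diagonal, increasing finitely many terms of $4v$ yields $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $u_2>0$. If $u_2,\ldots,u_{n-1}$ are nonnegative, then
\[
\sum_{k<n}R(n,k)u_k\leq\sum_{k<n}R(n-1,k)u_k=1,
\]
so $u_n\geq0$. Lemma~\ref{lem:energy} now gives
$1/(4|u|)\leq e_2\leq1/|u|$. Thus (ii) and (iv) are equivalent.

Suppose that $T(\infty)=\infty$. The coalescent stays infinite by
Proposition~\ref{prop:dich}. Since $Rd\leq1$ and $\sum_{k\geq N}d_k=\infty$,
Lemma~\ref{lem:energy}(a) gives $e_N=0$ for all $N$. All four statements fail.

Suppose that $T(\infty)<\infty$. Then (i) holds by
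Proposition~\ref{prop:dich}. With $w$ as in Proposition~\ref{prop:transfer},
Lemma~\ref{lem:energy}(b) gives (ii). To get (iii), note that $R(n,k)\to0$ as
$n\to\infty$ for each $k$, by \eqref{eq:dom} and dominated convergence. Given
$M$, the sequence $(2w_k\mathbf 1_{\{k>M\}})$ therefore has potential at least
$1$ at all large levels. Hence
\[
\liminf_{N\to\infty}e_N\geq\Big(8\sum_{k>M}w_k\Big)^{-1},
\]
and we let $M\to\infty$.
\end{proof}

\begin{remark}\label{rk:use}
In practice one exhibits a nonnegative sequence $w$ and applies
Lemma~\ref{lem:energy}. If $w$ is summable and $Rw\geq1$ at all large levels,
the coalescent comes down from infinity. If $w$ is not summable and $Rw\leq1$
on its support, the coalescent stays infinite.
\end{remark}

\section{Series tests, nested scales}\label{sec:series}

\subsection{The logarithmic test}

Define
\[
\beta_n=\frac{a(n-1)}2+\int\log\frac n{\phi_\s(n)}\,\nu(\dd\s),\qquad n\geq2.
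\]
This sequence is positive and nondecreasing, and it is finite by
\eqref{eq:jensen}. Also $n\beta_n\geq\gamma_n$. Part (a) below recovers the
sufficient condition of Herriger and M\"ohle~\cite{HM}.

\begin{prop}\label{prop:log}
Assume that $\nu(\Df)=0$.
\begin{enumerate}[(a)]
\item If $\sum_n1/(n\beta_n)<\infty$, the coalescent comes down from infinity.
\item The converse holds if, for some integer $p\geq1$,
\begin{equation}\label{eq:poly}
\nu\big(\{\s:\phi_\s(n)<n^{1/p}\text{ for some }n\}\big)<\infty .
\end{equation}
\end{enumerate}
\end{prop}

\begin{remark}
If $s_0\geq1/p$, then $\phi_\s(n)\geq1+(n-1)/p\geq n^{1/p}$. So
\eqref{eq:poly} holds whenever $\nu(s_0<\varepsilon)<\infty$ for some
$\varepsilon>0$, which is the assumption made in~\cite{SchX}. It also allows
paintboxes that have no dust and whose box sizes decay polynomially.
\end{remark}

\begin{proof}
(a) Take $w_k=2/(k\beta_k)$. At a point $x\leq n$, the slope of $F_w$ is at
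least $1/(x\beta_n)$. By \eqref{eq:Rw} we get $Rw(n)\geq1$, and
Remark~\ref{rk:use} applies.

(b) Suppose the series diverges, and take $w_k=1/(k\beta_{k^p})$. By Cauchy
condensation and the monotonicity of $\beta$, we have $|w|=\infty$. Let $C$ be
the mass of the set in \eqref{eq:poly}, and let $R'$ be the mean kernel after
this set is removed from $\nu$. At a point $x\geq n^{1/p}$, the slope of $F_w$
is at most $1/(x\beta_n)$, and $w_n\leq1/(n\beta_n)$. Hence $R'w\leq1$, and
$e_{R'}(\{N,N+1,\ldots\})=0$ for all $N$. The removed part adds at most $C$ to
the energy of a probability vector. So $e_N\leq C$, and condition (iii) of
Theorem~\ref{thm:main} fails.
\end{proof}

One might hope to remove \eqref{eq:poly} by choosing better rates than
$\gamma_n$ or $n\beta_n$. Our second main result shows that this is
impossible.

\begin{theorem}\label{thm:noseries}
Let $(Z,\lambda)$ be a measure space and let $h:Z\times\Delta\to[0,\infty)$ be
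measurable. Assume that $g_z(\nu)=\int h(z,\s)\,\nu(\dd\s)$ is finite for
every $z$ and every admissible $\nu$, and set
\[
S(\nu)=\int_Z\frac{\lambda(\dd z)}{g_z(\nu)}\in[0,\infty].
\]
Then there is a nonzero admissible $\nu$, with $\nu(\Df)=0$, for which one of
the following holds:
\begin{itemize}
\item $S(\nu)=\infty$, and the $(0,\nu)$-coalescent comes down from infinity;
\item $S(\nu)<\infty$, and the $(0,\nu)$-coalescent stays infinite.
\end{itemize}
\end{theorem}

To prove it, we first realize every weighted system of intervals by a
coalescent. We then choose a nested system.

\subsection{Systems of intervals}\label{sec:scales}

Let $\mathcal I$ be a family of finite nonempty intervals of $\N$, such that
each integer lies in finitely many of them. For nonnegative weights
$c=(c_I)_{I\in\mathcal I}$, define
\[
\eta_J(c)=\inf_p\sum_{I\in\mathcal I}c_I\,p(I)^2,
\]
where $p$ ranges over finitely supported probability vectors on
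$\{J,J+1,\ldots\}$.

\begin{prop}\label{prop:intervals}
Fix nonnegative weights $\bar c$. There are $\s_I\in\Delta\setminus\Df$,
$I\in\mathcal I$, with the following property. For all nonzero weights
$0\leq c\leq\bar c$, the measure $\nu_c=\sum_Ic_I\delta_{\s_I}$ is admissible,
and the $(0,\nu_c)$-coalescent comes down from infinity if and only if
$\eta_J(c)\to\infty$.
\end{prop}

\begin{proof}
For $j\geq0$, choose an integer $C_j\geq1$ with
$C_j\geq\sum_{I:\min I\leq j+1}\bar c_I$. Put $M_0=1$ and $n_0=2C_0$. For
$j\geq1$, define recursively
\[
A_j=\{n_{j-1}^{\,2},n_{j-1}^{\,3},\ldots,n_{j-1}^{\,C_j+1}\},\qquad M_j=\max A_j,
\]
and choose an even integer $n_j>M_j$ with $C_jM_j^2/n_j\leq2^{-j}$. We think
of $(n_{j-1},n_j]$ as the $j$-th scale of levels. It contains $A_j$.

For $I=\{i+1,\ldots,j\}$, let $\s_I$ have dust $n_i/(2n_j)$ and $n_i/2$ boxes
of equal size. Then $q(\s_I)\leq2/n_i$. Since $\sum_iC_i/n_i<\infty$, the
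measure $\nu_c$ is admissible. By Theorem~\ref{thm:main}, it is enough to show
that
\begin{equation}\label{eq:compare}
\tfrac12\,\eta_J(c)\leq e_{n_{J-1}+1}\leq\eta_J(c)+3 .
\end{equation}

For $n\leq n_j$ we have $\phi_{\s_I}(n)\leq n_i$. So $r_{\s_I}(n,k)=1$ when
$n_i<k\leq n\leq n_j$. Given a probability vector $m$ on the levels above
$n_{J-1}$, let $p_l$ be the mass that it gives to the $l$-th scale. Then
$\En_R(m)\geq\frac12\sum_Ic_Ip(I)^2$. This proves the lower bound.

For the upper bound, start from $p$ and let $m$ spread the mass $p_l$
uniformly over $A_l$. Fix $I=\{i+1,\ldots,j\}$ and consider pairs $k\leq n$
with $k\in A_l$ and $n\in A_{l'}$. Every such pair falls under one of three
cases.
\begin{itemize}
\item If $l\leq i$, then $r_{\s_I}(n,k)\leq M_i^2/n_i$ by \eqref{eq:dom}.
\item The pairs with $l,l'\in I$ contribute at most $p(I)^2$ in total.
\item If $l'>j$, the dust of $\s_I$ is at least $1/n_{l'-1}$. Then
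$\phi_{\s_I}(n)\geq n/n_{l'-1}\geq k$ whenever $k<n$, so only pairs with $k=n$
contribute. For a given $l'$ they contribute at most $p_{l'}^2/C_{l'}$.
\end{itemize}
Multiplying by $c_I$ and summing gives
\[
\En_R(m)\leq\sum_{i\geq0}\frac{C_iM_i^2}{n_i}+\sum_Ic_I\,p(I)^2+\sum_{l'}p_{l'}^2
\leq\sum_Ic_I\,p(I)^2+3 .
\]
This proves \eqref{eq:compare}.
\end{proof}

\subsection{A nested partition of scales}

\begin{proof}[Proof of Theorem~\ref{thm:noseries}]
Assume that the first alternative never occurs. We construct a measure that
satisfies the second.

Divide $\N$ into consecutive intervals $B_2,B_3,\ldots$ with $|B_k|=k^4$.
These are the outer blocks, and the singletons are the inner blocks. Let
$\mathcal I$ consist of both kinds. We allow each outer block $B_k$ to be in
one of the following states.
\begin{center}
\begin{tabular}{l|c|l}
state & weight of $B_k$ & weights of the singletons in $B_k$\\ \hline
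full & $k^2$ & all equal to $k^6$\\
out & $k^2$ & all zero\\
in & $1$ & all equal to $k^6$\\
defective at $j\in B_k$ & $1$ & zero for $\{j\}$, and $k^6$ for the others
\end{tabular}
\end{center}
Apply Proposition~\ref{prop:intervals}, with $\bar c$ given by the full
states. Each choice of states defines a measure $\nu$.

\textbf{1)} \emph{The coalescent comes down from infinity if and only if
finitely many blocks are defective.}
A block $B_k$ that is not defective contributes at least $k^2p(B_k)^2$ to
$\sum_Ic_Ip(I)^2$. For the state ``in'' this follows from the Cauchy--Schwarz
inequality. So if $p$ is carried by such blocks, with $k\geq K$, then
\[
\sum_Ic_I\,p(I)^2\geq\Big(\sum_{k\geq K}k^{-2}\Big)^{-1},
\]
which tends to infinity with $K$. On the other hand, if $B_k$ is defective at
$j$, then $p=\delta_j$ gives the value $1$. The claim follows from
Proposition~\ref{prop:intervals}. By our assumption, $S$ is finite whenever
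finitely many blocks are defective.

\textbf{2)} \emph{Changing a distant block to ``out'' or ``in'' costs little.}
Fix a measure $\nu$ in which all blocks $B_k$ with $k\geq K$ are full. Write
$\nu^{k,X}$ for the measure obtained by putting $B_k$ in state $X$. Let
$X\in\{\mathrm{out},\mathrm{in}\}$, and let $\nu^X$ be obtained by putting all
the blocks with $k\geq K$ in that state.

For fixed $z$, write $g=g_z(\nu)$, $b_k=g-g_z(\nu^{k,X})\geq0$ and
$b=\sum_{k\geq K}b_k$. Then $g-b=g_z(\nu^X)$, which is positive for
$\lambda$-a.e.\ $z$. We have
\[
\sum_{k\geq K}\Big(\frac1{g-b_k}-\frac1g\Big)
=\sum_{k\geq K}\frac{b_k}{g(g-b_k)}\leq\frac1{g-b}.
\]
Integrating, we see that the nonnegative numbers
$D_k^X=S(\nu^{k,X})-S(\nu)$ have sum at most $S(\nu^X)<\infty$. In particular
$D_k^X\to0$.

\textbf{3)} \emph{Some defect in a distant block costs little.}
The $k^4$ inner blocks of $B_k$ have to share a bounded total cost; this resembles
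the finiteness argument of \cite[Section~5.2]{Duc}. Fix
$k\geq K$ and $z$. Let $y$ be the contribution of the other outer blocks and
their singletons to $g_z(\nu)$. Put
\[
x=h(z,\s_{B_k}),\qquad \alpha_j=k^6h(z,\s_{\{j\}}),\qquad
\alpha=\sum_{j\in B_k}\alpha_j .
\]
For $\lambda$-a.e.\ $z$ we have $y+x>0$, because
$S(\nu^{k,\mathrm{out}})<\infty$. Then
\begin{align*}
\sum_{j\in B_k}\Big(\frac1{y+x+\alpha-\alpha_j}-\frac1{y+x+\alpha}\Big)
&\leq\frac\alpha{(y+x)(y+x+\alpha)}\\
&\leq\frac{k^4\alpha}{(y+k^2x)(y+k^2x+\alpha)}\\
&=k^4\Big(\frac1{y+k^2x}-\frac1{y+k^2x+\alpha}\Big).
\end{align*}
Write $\nu^{k,j}$ for the measure in which $B_k$ is made defective at $j$.
Integrating gives
\[
\sum_{j\in B_k}\big(S(\nu^{k,j})-S(\nu^{k,\mathrm{in}})\big)\leq k^4D_k^{\mathrm{out}} .
\]
So some $j\in B_k$ satisfies
$S(\nu^{k,j})\leq S(\nu)+D_k^{\mathrm{in}}+D_k^{\mathrm{out}}$.

\textbf{4)} \emph{Conclusion.}
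Let $\nu_0$ have all blocks full. By steps 2 and 3, we can obtain $\nu_l$ from
$\nu_{l-1}$ by making one more block defective, beyond the previous ones, so
that $S(\nu_l)\leq S(\nu_{l-1})+2^{-l}$. The measures $\nu_l$ decrease to a
measure $\nu_\infty$ with infinitely many defective blocks. Its coalescent
stays infinite, by step~1 and Theorem~\ref{thm:main}. Since
$g_z(\nu_0)<\infty$, we have $g_z(\nu_l)\downarrow g_z(\nu_\infty)$ for every
$z$. Monotone convergence gives $S(\nu_\infty)\leq S(\nu_0)+1<\infty$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Geometric paintboxes}

For $\theta\geq2$, let $\s(\theta)$ have boxes of sizes
$\theta^{-1}(1-\theta^{-1})^{i-1}$, $i\geq1$. There is no dust, and
$q(\s(\theta))=1/(2\theta-1)\leq1/\theta$. Let $\mu$ be a nonzero measure on
$[2,\infty)$ with $\int\theta^{-1}\mu(\dd\theta)<\infty$, and let $\nu$ be its
image under $\theta\mapsto\s(\theta)$. Define
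\[
G(x)=\int\min\{1,x/\theta\}\,\mu(\dd\theta),\qquad x_0=1,\quad x_{j+1}=2^{x_j}.
\]

\begin{prop}
The $(0,\nu)$-coalescent comes down from infinity if and only if
\[
\sum_{j}\frac1{G(x_j)}<\infty .
\]
\end{prop}

\begin{remark}
Take $\mu=\sum_{j\geq1}j^2\delta_{x_j}$. Then $G(x_j)\geq j^2$, so the
coalescent comes down from infinity. But \eqref{eq:jensen} gives
$\beta_n\leq\sum_jj^2\log(1+n/x_j)$. The terms with $x_j>n^2$ have bounded
sum, and the others sum to $O(\log n\log\log n)$. So
$\sum_n1/(n\beta_n)=\infty$. This is an explicit example in which the
condition of Proposition~\ref{prop:log}(a) is not necessary.
\end{remark}

\begin{proof}
Write $\phi_\theta$ for $\phi_{\s(\theta)}$. The letter $c$ denotes positive
absolute constants. We first check that, for $n\geq2$,
\begin{equation}\label{eq:geom}
\tfrac14\log_2n\leq\phi_\theta(n)\leq\theta\log n+2,\qquad
n-\phi_\theta(n)\geq c\min\{n,n^2/\theta\}.
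\end{equation}
On average, at most one of the $n$ points misses the first
$\lceil\theta\log n\rceil$ boxes. This gives the upper bound. If
$\theta\geq\sqrt n$, then \eqref{eq:jensen} gives
$\phi_\theta(n)\geq\sqrt n/2\geq\frac14\log_2n$. If $\theta<\sqrt n$, at least
$\frac12\log_2n$ boxes have size at least $1/n$, and each is occupied with
probability at least $1/2$. This gives the lower bound. Finally, the first
$\lceil\theta\rceil$ boxes have total size at least $1/2$, and each has size
at least $1/(4\theta)$. So the $(l+1)$-th point falls in an occupied box with
probability at least $c\min\{1,l/\theta\}$. Summing over $l<n$ gives the last
inequality.

Suppose the series diverges. For $j\geq1$, let $w$ have mass $1/G(x_{2j+1})$
at the level $x_{2j}$, and let it vanish elsewhere. Since $G$ is
nondecreasing, $|w|=\infty$. By \eqref{eq:geom},
$\phi_\theta(x_{2j+2})\geq x_{2j+1}/4\geq x_{2j}$. So $R$ vanishes between
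distinct points of the support of $w$. By \eqref{eq:dom},
$R(n,n)\leq G(n^2)\leq G(2^n)$ for $n\geq4$. Thus $Rw\leq1$ on the support,
and the coalescent stays infinite by Remark~\ref{rk:use}.

Suppose the series converges. Consider the summable sequence
\[
w_k=k^{-3/2}+\sum_{j\geq1}\frac{\mathbf 1_{\{k=x_j^5\}}}{G(x_j)} .
\]
Let $x_j^5\leq n<x_{j+1}^5$, with $x_j\geq100$. By \eqref{eq:geom},
$\phi_\theta(n)\leq y:=5\theta x_j$. We bound
$D=F_w(n)-F_w(\phi_\theta(n))$ from below in three ranges of $\theta$.
\begin{itemize}
\item If $\theta\leq x_j^3$, then $y\leq x_j^5-1$, so $D\geq1/G(x_j)$.
\item If $x_j^3<\theta<x_j\sqrt n$, then $2y\leq n$, so
$D\geq F_w(2y)-F_w(y)\geq cy^{-1/2}\geq cx_j/\theta$.
\item If $\theta\geq x_j\sqrt n$, then
$D\geq n^{-3/2}(n-\phi_\theta(n))\geq c\min\{n^{-1/2},\sqrt n/\theta\}\geq cx_j/\theta$.
\end{itemize}
Since $G(x_j)\to\infty$, for large $j$ we have
$D\geq\min\{1,x_j/\theta\}/G(x_j)$ in every case. Integrating against $\mu$
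gives $Rw(n)\geq1$, and Remark~\ref{rk:use} concludes the proof.
\end{proof}

\subsection{Nested coalescents}

A \textbf{nested coalescent} is a strongly exchangeable Markov process
$(\zeta(t),\xi(t))$ on nested partitions, with both coordinates nondecreasing.
It models gene lineages merging inside merging species. We place no
restriction on which mergers may occur together.

Such a process contains two coalescents. When $\xi(0)=\mathbf 1$, the process
$\xi$ is constant, and $\zeta$ is a coalescent, which we call the
\textbf{inner} one. For a general initial state, choose one element in each
block of $\xi(0)$. On these elements the process starts from
$(\mathbf 0,\mathbf 0)$. As in Lemma~\ref{lem:coag}, it follows that the law
of $\xi$ depends only on $\xi(0)$. So $\xi$ is also a coalescent, which we
call the \textbf{outer} one.

Following \cite{Duc}, let $\pi^\star$ be a universal nested partition. It has
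infinitely many outer blocks, each made of infinitely many inner blocks, all
of them infinite. Every nested partition equals $(\pi^\star)^\sigma$ for some
injection $\sigma$. The next statement has a counterpart for simple nested
coalescents in~\cite{BDLS}.

\begin{prop}
For a nested coalescent, the following are equivalent.
\begin{enumerate}[(i)]
\item Started from $\pi^\star$, we have $\#\zeta(t)<\infty$ a.s.\ for all
$t>0$.
\item The same holds from every initial state.
\item The inner and outer coalescents both come down from infinity.
\end{enumerate}
\end{prop}

\begin{proof}
$(i)\Rightarrow(ii)$: This follows from strong exchangeability, since
$\#\zeta^\sigma\leq\#\zeta$.

$(ii)\Rightarrow(iii)$: For the inner coalescent, start from
$(\mathbf 0,\mathbf 1)$. For the outer one, start from $(\mathbf 0,\mathbf 0)$
and use $\#\xi\leq\#\zeta$.

$(iii)\Rightarrow(i)$: By Lemma~\ref{lem:coag}, $\xi(t/2)$ has finitely many
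blocks. Condition on the state at time $t/2$, and let $\sigma$ enumerate an
infinite block $B$ of $\xi(t/2)$. From then on, $\zeta^\sigma$ evolves as the
inner coalescent. So only finitely many blocks of $\zeta(t)$ meet $B$. This is
also true when $B$ is finite, and summing over $B$ gives
$\#\zeta(t)<\infty$.
\end{proof}

Together with Theorem~\ref{thm:main} and Remark~\ref{rk:finite}, this decides
for every nested coalescent whether it comes down from infinity, in terms of
two capacities.

\phantomsection
\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{BPP} I.~Benjamini, R.~Pemantle and Y.~Peres.
Martin capacity for Markov chains.
\emph{Ann. Probab.} 23 (1995), 1332--1346.

\bibitem{Ber} J.~Bertoin.
\emph{Random Fragmentation and Coagulation Processes}.
Cambridge University Press, 2006.

\bibitem{BLG} J.~Bertoin and J.-F.~Le~Gall.
Stochastic flows associated to coalescent processes III: limit theorems.
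\emph{Illinois J. Math.} 50 (2006), 147--181.

\bibitem{BDLS} A.~Blancas, J.-J.~Duchamps, A.~Lambert and A.~Siri-J\'egousse.
Trees within trees: simple nested coalescents.
arXiv:1803.02133, 2018.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart.
\emph{Concentration Inequalities}.
Oxford University Press, 2013.

\bibitem{Duc} J.-J.~Duchamps.
Trees within trees II: nested fragmentations.
arXiv:1807.05951, 2018.

\bibitem{HM} P.~Herriger and M.~M\"ohle.
Conditions for exchangeable coalescents to come down from infinity.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} 9 (2012), 637--665.

\bibitem{Kin} J.~F.~C.~Kingman.
The coalescent.
\emph{Stochastic Process. Appl.} 13 (1982), 235--248.

\bibitem{Lan} N.~S.~Landkof.
\emph{Foundations of Modern Potential Theory}.
Springer, 1972.

\bibitem{Lim} V.~Limic.
On the speed of coming down from infinity for $\Xi$-coalescent processes.
\emph{Electron. J. Probab.} 15 (2010), 217--240.

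\bibitem{Lyo} R.~Lyons.
Random walks, capacity and percolation on trees.
\emph{Ann. Probab.} 20 (1992), 2043--2088.

\bibitem{MS} M.~M\"ohle and S.~Sagitov.
A classification of coalescent processes for haploid exchangeable population
models.
\emph{Ann. Probab.} 29 (2001), 1547--1562.

\bibitem{Pit} J.~Pitman.
Coalescents with multiple collisions.
\emph{Ann. Probab.} 27 (1999), 1870--1902.

\bibitem{Sag} S.~Sagitov.
The general coalescent with asynchronous mergers of ancestral lines.
\emph{J. Appl. Probab.} 36 (1999), 1116--1125.

\bibitem{SchL} J.~Schweinsberg.
A necessary and sufficient condition for the $\Lambda$-coalescent to come down
from infinity.
\emph{Electron. Commun. Probab.} 5 (2000), 1--11.

\bibitem{SchX} J.~Schweinsberg.
Coalescents with simultaneous multiple collisions.
\emph{Electron. J. Probab.} 5 (2000), no.~12, 1--50.

\end{thebibliography}

\end{document}
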